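# Maximal superintegrability of the conservative N-species Volterra system: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ragnisco and Zullo (OCNMP Vol. 5, 2025) showed that Volterra's integrable $N$-species model of 1937, whose interaction matrix has rank two, is maximally superintegrable. Here the question is settled for every skew-symmetric interaction matrix and all growth coefficients: the system is maximally superintegrable if and only if the rank is at most two or there is no positive equilibrium. The main step is a theorem of Bertrand type. If there is a positive equilibrium and the rank is at least four, the periodic solutions fill a set of measure zero. Hence, for non-zero growth coefficients and bounded motion, Volterra's family is the only maximally superintegrable one. The Bertrand-type theorem is also extended to infinitely many species. All results are analytical.

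## 1. Introduction

In the predator-prey model of Lotka and Volterra [1, 2], every non-stationary solution with both species present is periodic. Volterra extended the model to $N$ species, described by growth coefficients $\epsilon_j$ and a skew-symmetric interaction matrix $A$. In 1937 he found that the extension is integrable when $A_{jk}=\epsilon_j\epsilon_k(B_j-B_k)$ [3]. This case was taken up again in [4]. Ragnisco and Zullo [5] then showed that it is maximally superintegrable: since $A$ has rank two, there are $N-2$ Casimirs and only one degree of freedom is left. In [6] they carried the reduction over to infinitely many species.

Related results point to the same value of the rank. Kobayashi, Suzuki and Yamada [7] gave algebraic conditions on the coefficients which suffice for all solutions to be periodic. For $\epsilon=0$, Knebel, Krüger, Weber and Frey [8] identified a kernel of dimension $N-2$ as the periodic regime, by counting the conserved quantities supplied by the kernel. The case of four species is studied in [9]. A count of Casimirs, however, cannot exclude further integrals, and such integrals often exist. Many Liouville integrable families of high rank are known [10], and the system with $\epsilon=0$ and $A_{jk}=1$ for $j<k$ is even maximally superintegrable [11, 12].

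The aim of this paper is to determine all the maximally superintegrable conservative Volterra systems, with no assumption on the form of the integrals. As in Bertrand's theorem on central forces [13], the task is to prove that the known systems with closed orbits are the only ones. To our knowledge this converse has not been proved before.

In Section 2 we recall the Hamiltonian reduction, state the results and prove their elementary part. In Section 3 we show that, if periodic orbits are abundant, all orbits are periodic and their period is determined by a volume. In Section 4 the linearized system is used to reduce a hypothetical counterexample to a minimal form. In Section 5 this form is excluded by computing the action of large oscillations in two ways. Section 6 deals with infinitely many species. Section 7 compares the results with known examples, and Section 8 lists what remains open.

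## 2. The conservative Volterra system revisited

We consider

$$\dot N_j=N_j\Big(\epsilon_j+\sum_{k=1}^N A_{jk}N_k\Big),\qquad N_j>0,\quad j=1,\dots,N, \tag{1}$$

where $\epsilon\in\mathbb R^N$ and $A$ is any real skew-symmetric matrix, of rank $2n$. Let $\mathcal I$ and $\mathcal K$ be its image and kernel, so that $\mathbb R^N=\mathcal I\oplus\mathcal K$ orthogonally. We write $\mathbf N=(N_1,\dots,N_N)$, $|\mathbf N|=\sum_k|N_k|$, and $(\cdot,\cdot)$ for the Euclidean product. In the variables $y_j=\log N_j$ the system reads

$$\dot y=\epsilon+A\mathbf N. \tag{2}$$

Since $d|\mathbf N|/dt=(\epsilon,\mathbf N)$, solutions exist for all times. The flow $\phi_t$ of (2) is real analytic, and it preserves Lebesgue measure because $A_{jj}=0$. A solution is called *bounded* if $y(t)$ is bounded. The set of positive equilibria is

$$\mathcal E_+=\{z\in\mathbb R^N:\ z_k>0\ \text{for all }k,\ \ \epsilon+Az=0\}.$$

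Suppose that $z\in\mathcal E_+$, and write $y=\xi+r$ with $\xi\in\mathcal I$, $r\in\mathcal K$. Let $\Omega$ be the restriction of $A$ to $\mathcal I$, which is invertible. Then (2) takes the well-known Hamiltonian form [14, 5]

$$\dot\xi=\Omega\nabla_\xi\mathcal H,\qquad \dot r=0,\qquad \mathcal H=\sum_{k=1}^N\big(e^{y_k}-z_ky_k\big). \tag{3}$$

The components of $r$ are the Casimirs, and on each leaf $r=\mathrm{const}$ there are $n$ degrees of freedom.

We call (1) *maximally superintegrable* if it has $N-1$ analytic first integrals with linearly independent differentials on an open, dense, invariant set.

**Theorem 1.** *Let $\mathcal E_+\neq\emptyset$. If $\operatorname{rank}A\le2$, every solution of (1) is stationary or periodic. If $\operatorname{rank}A\ge4$, the initial data of the periodic solutions form a set of Lebesgue measure zero and of first Baire category.*

**Theorem 2.** *The system (1) is maximally superintegrable if and only if $\operatorname{rank}A\le2$ or $\mathcal E_+=\emptyset$. In all other cases, any $N-1$ first integrals of class $C^1$ on an open invariant set have dependent differentials at every point.*

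**Corollary 3.** *Suppose that all $\epsilon_k\ne0$ and that (1) has a bounded solution. Then (1) is maximally superintegrable if and only if, for some real numbers $B_k$,*

$$A_{jk}=\epsilon_j\epsilon_k(B_j-B_k). \tag{4}$$

### 2.1 Reduction to the second assertion of Theorem 1

Let $a_1,\dots,a_N$ be the columns of $A$, and put $a_0=\epsilon$.

*The case $\mathcal E_+\neq\emptyset$, $\operatorname{rank}A\le 2$.* The function $\mathcal H$ is strictly convex and has compact sublevel sets, whatever the rank. So all solutions are bounded and each leaf contains exactly one equilibrium. If $n=1$, the other level sets in a leaf are closed curves. Moreover $\mathcal H$ and the $N-2$ Casimirs are independent away from the equilibria; this is the argument of [5]. If $n=0$, every point is stationary.

*The case $\mathcal E_+=\emptyset$.* The vectors $a_0,\dots,a_N$ satisfy no linear relation with strictly positive coefficients. By Stiemke's theorem of the alternative [15], there is a vector $u$ such that the numbers $(u,a_k)$ are non-negative and not all zero. Hence

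$$\frac{d}{dt}(u,y)=(u,a_0)+\sum_{k=1}^N(u,a_k)N_k>0. \tag{5}$$

In particular no solution is bounded. This classical dichotomy (compare [16]) also confirms the conjecture on the number of equilibria made at the end of [5].

Let $U_c$ be the union of the orbits that meet the hyperplane $(u,y)=c$. By (5), the map $(t,p)\mapsto\phi_t(p)$ is an analytic diffeomorphism from the product of $\mathbb R$ and this hyperplane onto $U_c$. The coordinates of $p$ are therefore $N-1$ independent analytic integrals on the open invariant set $U_c$. The sets $U_c$ with $c$ rational cover $\mathbb R^N$. Enumerate them, and remove from each one the closure of the union of the preceding ones. This gives disjoint open invariant sets with dense union, so (1) is maximally superintegrable.

If $\epsilon+Az=0$ does not even have a solution $z\ge0$, Farkas' lemma [15] allows us to take $(u,a_0)>0$. Then $U_0=\mathbb R^N$ and the integrals are global.

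*The case $\mathcal E_+\ne\emptyset$, $\operatorname{rank}A\ge4$.* Suppose that $N-1$ integrals of class $C^1$ on an open invariant set are independent at some point. Then they are independent at a non-stationary point, and they separate the orbit arcs of a small flow box around it. The flow preserves Lebesgue measure and the compact sublevel sets of $\mathcal H$. By Poincaré's recurrence theorem, almost every point of the box returns to the box at arbitrarily large times. It can only return to its own arc, so it is periodic. This contradicts Theorem 1.

*Proof of Corollary 3.* A bounded solution forces $\mathcal E_+\ne\emptyset$, so $0\neq\epsilon\in\mathcal I$. By Theorem 2, maximal superintegrability then means that the rank is two. A skew-symmetric matrix of rank two with $\epsilon$ in its image has the form $A_{jk}=\eta_j\epsilon_k-\epsilon_j\eta_k$. This is (4) with $B_k=\eta_k/\epsilon_k$. Conversely, (4) has rank at most two. ∎

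It remains to prove the second assertion of Theorem 1. This takes Sections 3–5.

## 3. Closed orbits: what determines their period?

In this section $\mathcal I$ is any Euclidean space of dimension $2n\ge2$, and $\Omega$ is an invertible skew-symmetric operator on it. A function $h$ on $\mathcal I$ is *admissible* if it is analytic, has positive definite Hessian, and tends to $+\infty$ at infinity. Its flow is $\dot\xi=\Omega\nabla h$. Periods are not required to be minimal.

For $E>\min h$, the set $\Sigma=\{h=E\}$ is a connected analytic hypersurface bounding a convex body $D$. Put

$$V=\operatorname{vol}D,\qquad W=\int_\Sigma\frac{dS}{\|\nabla h\|},\qquad \Theta=W\,V^{\frac1n-1}.$$

At a non-critical point, these symbols refer to the level through that point. We denote by $\langle\cdot\rangle$ the average with respect to the invariant probability measure $dS/(W\|\nabla h\|)$ on $\Sigma$.

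Let $\rho(\theta)$ be the radial function of $D$ about an interior point $p$. Integrating over the unit sphere,

$$V=\frac1{2n}\int\rho^{2n}\,d\theta,\qquad W=\int\frac{\rho^{2n-1}\,d\theta}{(\theta,\nabla h(p+\rho\theta))}. \tag{6}$$

Thus $V$ and $W$ are analytic in $E$ and in any parameters $r$ on which $h$ depends analytically. The divergence theorem and differentiation of (6) give

$$2nV=W\langle(\xi,\nabla_\xi h)\rangle,\qquad dV=W\big(dE-(\langle\nabla_rh\rangle,dr)\big). \tag{7}$$

The next lemma combines two known ideas. One is the period-energy relation [17] (see [18] for Lotka-Volterra systems). The other is the relation between action and volume for periodic flows [19, 20]. We prove the form that we need.

**Lemma 4.** *Let $H(\xi,r)$ be analytic on $\mathcal I\times\mathbb R^d$ and admissible for each $r$. Let $M$ be the set where $\nabla_\xi H\ne0$. Suppose that near a point $x_0\in M$ there is an analytic function $\tau>0$ with $\phi_{\tau(x)}(x)=x$. Put $\kappa=\tau(x_0)/\Theta(x_0)$ and*

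$$J(E,r)=n\kappa\,V(E,r)^{1/n}.$$

*Then every point of $M$ has the period $T=\kappa\Theta$, and along every orbit in $M$*

$$\int_0^T(\xi,\nabla_\xi H)\,dt=2J,\qquad \int_0^T\nabla_rH\,dt=-\nabla_rJ. \tag{8}$$

*Proof.* On any open set carrying an analytic period function $\tau$, define the action

$$\tilde J=\frac12\oint(\xi,\Omega^{-1}d\xi)=\frac12\int_0^\tau(\xi,\nabla_\xi H)\,dt.$$

Integration by parts shows that its variation is $\oint(\delta\xi,\Omega^{-1}d\xi)=\int_0^\tau(\delta\xi,\nabla_\xi H)\,dt$. With $E=H$ this gives

$$d\tilde J=\tau\,dE-\Big(\int_0^\tau\nabla_rH\,dt,\ dr\Big). \tag{9}$$

Near $x_0$ the functions $(E,r)$ are part of a coordinate system. By (9), $\tilde J$ depends only on $(E,r)$ there, and so does $\tau=\partial\tilde J/\partial E$. The levels $\Sigma(E,r)$ are connected analytic manifolds, so the identity $\phi_{\tau(E,r)}=\mathrm{id}$ extends to the whole of each of them. We may therefore work on the union of the levels over a small ball in the $(E,r)$ space.

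On this union, (9) shows that $\tilde J$ and $\int_0^\tau\nabla_rH\,dt=-\nabla_r\tilde J$ are constant on each level. A time average that is constant on a level equals the average over the invariant measure. So (7) and (9) yield

$$\tilde J=\frac{n\tau V}{W},\qquad d\tilde J=\frac{\tau}{W}\,dV.$$

Hence $\tilde J/V^{1/n}$ is constant, which gives $\tau=\kappa\Theta$ and $\tilde J=J$.

The set $M$ is diffeomorphic to $(\mathcal I\setminus\{0\})\times\mathbb R^d$, so it is connected. The analytic identity $\phi_{\kappa\Theta(x)}(x)=x$ therefore holds on all of $M$. Repeating the argument on $M$ gives (8). ∎

**Lemma 5.** *Let admissible functions $h_\delta$ converge to an admissible $h$, locally uniformly with two derivatives. Let $\nabla h(\xi)\ne0$. If $\xi$ has the period $\kappa\Theta$ for each $h_\delta$, with $\kappa$ fixed, then the same holds for $h$.*

*Proof.* Take for $p$ the minimum point of $h$. By convexity, the radial functions of the levels through $\xi$ converge uniformly. By (6), the numbers $\Theta$ converge to the corresponding positive number for $h$. The claim follows from the continuous dependence of solutions on the vector field. ∎

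We return to (1). We call the system *totally periodic* if $\mathcal E_+\neq\emptyset$, $n\ge1$, and every non-stationary solution is periodic.

**Lemma 6.** *Let $\mathcal E_+\ne\emptyset$ and $n\ge1$. Either the periodic points form a null set of first category, or the system is totally periodic with periods $\kappa\Theta$ for a single constant $\kappa$.*

*Proof.* The stationary points form a proper analytic subset. Let $y_0$ be non-stationary, with velocity $v$, and let $\phi_{t_0}(y_0)=y_0$ with $t_0>0$. By the implicit function theorem, the equation $(v,\phi_t(y)-y)=0$ has a unique analytic solution $t=\tau(y)$ near $(t_0,y_0)$, defined on a ball.

Countably many such neighbourhoods cover all these pairs $(t_0,y_0)$. So the non-stationary periodic points lie in countably many zero sets of analytic maps $y\mapsto\phi_{\tau(y)}(y)-y$. If none of these maps vanishes identically, each zero set is null and nowhere dense. Otherwise Lemma 4 applies to (3). ∎

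We must therefore show that no totally periodic system has $n\ge2$.

## 4. The linearized system and minimal counterexamples

Let (1) be totally periodic, and fix $z\in\mathcal E_+$. For $c,z'\in\mathbb R^N$ define on $\mathcal I$

$$h_{c,z'}(\xi)=\sum_{k=1}^N\big(c_ke^{\xi_k}-z'_k\xi_k\big). \tag{10}$$

Along its flow, the numbers $N_k=c_ke^{\xi_k}$ solve (1) with growth vector $-Az'$.

Let $Z$ be the convex set of the positive multiples of elements of $\mathcal E_+$. Dividing a Hamiltonian by a positive constant multiplies both the periods and $\Theta$ by that constant. So Lemma 6 gives the following property.

**(P)** *For all $c>0$ and $z'\in Z$, every non-critical point of $h_{c,z'}$ has the period $\kappa\Theta$, with the same $\kappa$.*

Put $\Lambda=\{1,\dots,N\}$ if $\epsilon=0$, and $\Lambda=\{0,1,\dots,N\}$ otherwise. A *relation* is a vector $w\in\mathbb R^\Lambda$ with $\sum_kw_ka_k=0$. Let $\Gamma$ be the cone of non-negative relations. It contains a strictly positive vector, given by $z$ and, if $0\in\Lambda$, by $w_0=1$.

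For $w\in\Gamma$ put $\hat w=(w_1,\dots,w_N)$ and $S(w)=\{k\ge1:w_k>0\}$. Let $A_S$ denote the principal submatrix of $A$ with indices in $S$.

**Lemma 7.** *Let $w\in\Gamma$ and $S=S(w)$, and suppose that $A_S\ne0$. Then $A_S$ has rank $2n$, and the system*

$$\dot N_j=N_j\sum_{k\in S}A_{jk}(N_k-w_k),\qquad j\in S, \tag{11}$$

*is totally periodic.*

*Proof.* Let $z'\in Z$ and $h=h_{z',z'}$. Passing from $h$ to $\delta^{-2}\big(h(\delta\xi)-h(0)\big)$ changes neither the periods nor $\Theta$. As $\delta\to0$ these functions converge to $\frac12\sum z'_k\xi_k^2$. By (P) and Lemma 5, all solutions of the linearized system $\dot\xi=A\operatorname{diag}(z')\xi$ on $\mathcal I$ are periodic.

Its frequencies $\omega_1\ge\dots\ge\omega_n>0$ are therefore commensurable. The numbers $\pm i\omega_l$ are the non-zero eigenvalues of the skew-symmetric matrix with entries $\sqrt{z'_j}\,A_{jk}\sqrt{z'_k}$. The ratio $\omega_n/\omega_1$ is continuous and rational on the convex set $Z$, so it is constant.

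Now take $z'=\hat w+\delta z\in Z$ and let $\delta\to0$. Since $A_S\ne0$, the frequency $\omega_1$ has a positive limit. Then so has $\omega_n$, and $A_S$ has rank $2n$.

It follows that the map $\xi\mapsto(\xi_k)_{k\in S}$ is injective on $\mathcal I$. So $h_{c,\hat w}$ is admissible for every $c\ge0$ with support $S$. It is the limit of $h_{c+\delta z,\hat w+\delta z}$. By (P) and Lemma 5, its non-stationary orbits are periodic. As $c$ varies, these orbits give all the non-stationary solutions of (11). ∎

From here to the end of Section 5, we assume that a totally periodic system with $n\ge2$ exists. We choose one with $|\Lambda|$ as small as possible.

**Lemma 8.**

*(a) The set $\Lambda$ is either a single block of $2n+1$ indices, or the disjoint union of two blocks of $n+1$ indices. The space of relations has a basis with one vector for each block, positive on that block and zero elsewhere.*

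*(b) The equations (1) have a stationary point $\mathbf N^*\ge0$, $\mathbf N^*\neq 0$, with the following property. If $S^*$ is its support, the set $F=S^*\cup(\Lambda\cap\{0\})$ has at least two elements and is a proper subset of a block.*

*Proof.* (a) Let $w\in\Gamma$ have a zero component. The index set of (11) has at most as many elements as the support of $w$, because the growth vector of (11) vanishes unless $0$ belongs to that support. By minimality and Lemma 7,

$$A_{S(w)}=0. \tag{12}$$

The space of relations has dimension $|\Lambda|-2n\geq1$. If the dimension is one, we have the first alternative.

Suppose it is at least two. The cone $\Gamma$ is generated by its extreme rays. If $w$ spans an extreme ray, every relation supported in the support of $w$ is a multiple of $w$. In particular $w$ has a zero component.

Choose $j,k$ with $A_{jk}\ne0$, and extreme vectors $w',w''$ with $w'_j>0$ and $w''_k>0$. Then $w'+w''$ violates (12), so the supports $\Lambda',\Lambda''$ of $w',w''$ cover $\Lambda$.

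The vectors $a_l$, $l\in\Lambda'$, span a space of dimension $|\Lambda'|-1$. This space is already spanned by those with $l\in S(w')$. Since $(a_l,\Omega^{-1}a_m)=A_{ml}$ for $l,m\geq1$, (12) shows that it is isotropic for the symplectic form $(\cdot,\Omega^{-1}\cdot)$. Hence $|\Lambda'|\le n+1$, and likewise $|\Lambda''|\le n+1$. But $|\Lambda|\ge2n+2$. So the two supports are disjoint, each has $n+1$ elements, and $w',w''$ form a basis of the relations. By (12), two species in the same block do not interact.

(b) There are four cases.

1. *$\epsilon=0$, two blocks.* Give the value $1/2$ to two species of one block, and $0$ to the others.

2. *$\epsilon=0$, one block.* If two species do not interact, proceed as in case 1. Otherwise the signs of the $A_{jk}$ define a tournament. It is not transitive, since a row of $A$ with constant sign off the diagonal contradicts $Az=0$. So there are $i,j,k$ with $A_{ij},A_{jk},A_{ki}>0$. Take $(N_i^*,N_j^*,N_k^*)$ proportional to $(A_{jk},A_{ki},A_{ij})$.

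3. *$\epsilon\ne0$, two blocks,* say $0\in\Lambda'$. For $k\in\Lambda'\setminus\{0\}$ we have $w_0'\epsilon_k=-\sum_jA_{kj}w'_j=0$. Take $S^*=\{k\}$ and $N^*_k=1$.

4. *$\epsilon\ne0$, one block.* If some $\epsilon_k=0$, take $S^*=\{k\}$ as in case 3. Otherwise the $\epsilon_k$ take both signs, since $(\epsilon,z)=0$. Summing $z_j(\epsilon+Az)_j=0$ over the $j$ with $\epsilon_j>0$ gives
$$\sum_{\epsilon_j>0>\epsilon_k}z_jA_{jk}z_k<0.$$
So there is a pair with $\epsilon_j>0>\epsilon_k$ and $A_{jk}<0$. Take its predator-prey equilibrium $N_j^*=\epsilon_k/A_{jk}$, $N_k^*=-\epsilon_j/A_{jk}$.

With two blocks, $|F|=2<n+1$. With one block, $2\le|F|\le3<2n+1$. ∎

When $\epsilon=0$ we normalize $|\mathbf N^*|=1$.

## 5. Large oscillations

Large oscillations of Hamiltonians built from exponentials are governed by a polytope; see for instance [21, 22]. Some polytopes have closed generic characteristics [23], so we look at the first correction to this limit.

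On $\mathcal I$ put $\xi_0=-(z,\xi)$. If $\xi=Au$, then $\xi_k=-(a_k,u)$ for $k=0,\dots,N$. So $\xi_0\equiv0$ when $\epsilon=0$, and the linear forms $\xi_k$, $k\in\Lambda$, satisfy exactly the same relations as the $a_k$.

By Lemma 8, the values $(\xi_k)_{k\in\Lambda}$ can be prescribed freely, subject to one linear equation with positive coefficients for each block. Blocks have at least three elements, so any two of these forms are linearly independent. Also, if $m(\xi)=\max_{k\in\Lambda}\xi_k$, then $|\xi_k|\le C\,m(\xi)$. Hence $P=\{m\le1\}$ is a compact polytope, of volume $v>0$. Constants denoted by $C$ do not depend on the parameters $L$ and $\delta$ introduced below.

For large $L$ consider

$$h_L(\xi)=\sum_{k=1}^Ne^{\xi_k-L}+\frac{\xi_0}{L},\qquad N_k=e^{\xi_k-L}. \tag{13}$$

This is a Hamiltonian of the form (10), with $z'=z/L$. It describes (1) with growth vector $\epsilon/L$. We work on the level $h_L=1$. Let $D_L$ be the body it bounds, and let $V(L)$, $T(L)$ and $J(L)=n\kappa V(L)^{1/n}$ be the volume, period and action.

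By (P), Lemma 4 applies to the family (13), with $r=\log L$ as parameter. Introduce the function

$$G=\sum_{k=1}^NN_k\log N_k .$$

Direct computation gives

$$(\xi,\nabla h_L)=G+L|\mathbf N|+\frac{\xi_0}{L},\qquad L\,\partial_Lh_L=-L|\mathbf N|-\frac{\xi_0}{L}. \tag{14}$$

Add these two identities and use (8). For **every** orbit on the level we obtain

$$\int_0^{T}G\,dt=2J-LJ'=:g(L),\qquad\text{so that}\qquad \Big(\frac{J}{L^2}\Big)'=-\frac{g(L)}{L^3}. \tag{15}$$

We shall estimate $J$ from the volume, and $g$ from one particular orbit. To treat both cases together, set

$$(\lambda,\mu)=(1,1)\quad\text{if }\epsilon=0,\qquad\qquad(\lambda,\mu)=(L,\log L)\quad\text{if }\epsilon\ne0.$$

**Lemma 9.** *On $D_L$ we have $N_k\le e^{C_1}$, with $C_1>0$ independent of $L$. Moreover*

$$vL^{2n}-o(\mu L^{2n-1})\le V(L)\le v(L+C_1)^{2n}.$$

*Proof.* On $D_L$ we have $\xi_0\le L$. If $m=m(\xi)>L$, the maximum is therefore attained at some $k\ge1$, and

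$$e^{m-L}\le1+|\xi_0|/L\le1+C+C(m-L).$$

So $m\le L+C_1$. This gives the bound on $N_k$ and the upper bound on $V$.

For the lower bound we estimate the volume of $LP\setminus D_L$. Inside $LP$, the set $\{\xi_k\ge L-s\}$ has volume at most $CsL^{2n-1}$. For $j\ne k$, the set $\{\xi_j\ge L-s,\ \xi_k\ge L-s'\}$ has volume at most $Css'L^{2n-2}$, because the two forms are independent. Fix $\delta\in(0,1)$ and let $\xi\in LP\setminus D_L$.

If $\epsilon=0$, then $|\mathbf N|>1$. So either some $N_k\ge e^{-\delta}$, or two of the $N_k$ exceed $(1-e^{-\delta})/N$. The volume is therefore at most $C\delta L^{2n-1}+C_\delta L^{2n-2}$.

If $\epsilon\ne0$, then $N_k>(1-\xi_0/L)/N$ for some $k\geq1$. So one of the following holds:

- $\xi_0\ge L-1$;
- $\xi_0\ge L-\delta L$ and $\xi_k\ge L-\log(NL)$;
- $\xi_k\ge L-\log(N/\delta)$.

The volume is therefore at most $C\delta L^{2n-1}\log(NL)+C_\delta L^{2n-1}$.

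Since $\delta$ is arbitrary, the lower bound follows in both cases. ∎

Consequently $J/L^2$ tends to $J_\infty=n\kappa v^{1/n}$, and

$$\limsup_{L\to\infty}\ \frac{L}{\mu}\Big(J_\infty-\frac{J(L)}{L^2}\Big)\le0. \tag{16}$$

**Lemma 10.** *There is $\gamma>0$ such that $g(L)\le-\gamma L\mu$ for all large $L$.*

*Proof.* We construct an orbit that stays for a long time near $\mathbf N^*/\lambda$.

*The initial point.* Let $\Delta$ be the block containing $F$. For $\sigma\in[\frac12,1]$ define $\xi(\sigma)\in\mathcal I$ as follows:

- $\xi_k=L+\log(\sigma N_k^*/\lambda)$ for $k\in S^*$;
- $\xi_0=L-|\mathbf N^*|$, if $0\in\Lambda$;
- on the non-empty set $\Delta\setminus F$, the $\xi_k$ take a common value, fixed by the relation of the block;
- on the other block, if there is one, $\xi_k=0$.

The common value on $\Delta\setminus F$ is negative for large $L$. Therefore

$$h_L(\xi(\sigma))=1-(1-\sigma)\frac{|\mathbf N^*|}{\lambda}+R,\qquad 0\le R\le Ne^{-L}.$$

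By the intermediate value theorem, $h_L(\xi(\sigma))=1$ for some $\sigma$, and then $1-\sigma=O(Le^{-L})$. The orbit starting at this point satisfies $|\lambda\mathbf N(0)-\mathbf N^*|=O(Le^{-L})$.

*The time spent near $\mathbf N^*/\lambda$.* The function $s\mapsto\lambda\mathbf N(\lambda s)$ solves the original equations (1), for which $\mathbf N^*$ is stationary. Let $C_2$ be a Lipschitz constant of their right-hand side in the unit ball about $\mathbf N^*$, and put $\beta=1/(2C_2)$. Gronwall's inequality gives

$$|\lambda\mathbf N(t)-\mathbf N^*|=O(Le^{-L/2})\qquad\text{for }0\le t\le\beta\lambda L. \tag{17}$$

We claim that $T>\beta\lambda L$ for large $L$. Integrating (2) over a period shows that the time average $\bar z$ of $\lambda\mathbf N$ satisfies $\epsilon+A\bar z=0$. If $T\le\beta\lambda L$ along a sequence $L\to\infty$, then (17) gives $\epsilon+A\mathbf N^*=0$. This is a non-zero relation supported on $F$. Lemma 8 excludes it, because $F$ is a proper subset of a block.

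*The integral of $G$ when $\epsilon=0$.* On the level we have $|\mathbf N|=1$, so $G\le0$. On $[0,\beta L]$, by (17), $G$ tends uniformly to $\sum_{k\in S^*}N_k^*\log N_k^*$. This number is negative because $|S^*|\ge2$. Hence $g\le-\gamma L$.

*The integral of $G$ when $\epsilon\neq0$.* On $[0,\beta L^2]$, (17) gives

$$G=-\big(|\mathbf N^*|+o(1)\big)\frac{\log L}{L}.$$

For large $L$ this interval contributes at most $-\frac12\beta|\mathbf N^*|L\log L$ to $g$. On the rest of the period, $G\le C_1|\mathbf N|$ by Lemma 9.

To bound the integral of $|\mathbf N|$, use the inequality $x\log x\ge-\frac L2x-e^{-L/2}$, valid for $x>0$. On the level, $\xi_0/L=1-|\mathbf N|$. So (14) gives, for large $L$,

$$(\xi,\nabla h_L)\ge\Big(\frac L2-1\Big)|\mathbf N|+1-Ne^{-L/2}\ge\frac L3|\mathbf N|.$$

By (8) and Lemma 9, $\int_0^T|\mathbf N|\,dt\le6J/L=O(L)$. Hence $g\le-\gamma L\log L$. ∎

*End of the proof of Theorem 1.* Integrate (15) from $L$ to infinity. Since $\mu$ is non-decreasing, Lemma 10 gives

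$$J_\infty-\frac{J(L)}{L^2}=-\int_L^\infty\frac{g(s)}{s^3}\,ds\ \ge\ \gamma\int_L^\infty\frac{\mu(s)}{s^2}\,ds\ \ge\ \gamma\,\frac{\mu(L)}{L}.$$

This contradicts (16). So no totally periodic system has $n\ge2$, and Lemma 6 completes the proof. Theorem 2 and Corollary 3 follow by Section 2.1. ∎

## 6. Infinitely many species

Let the species be labelled by a $\sigma$-finite measure space $(X,\nu)$, where $\nu$ is the equilibrium distribution and $e^y\nu$ is the population. Consider, on $L^\infty(\nu)$,

$$\dot y(s)=\int_XA(s,s')\big(e^{y(s')}-1\big)\,d\nu(s'). \tag{18}$$

We assume that the kernel is measurable and skew-symmetric, and that

$$|A(s,s')|\le\alpha(s)\alpha(s')\qquad\text{for some }\alpha\in L^1\cap L^\infty.$$

This covers all bounded kernels when $\nu$ is finite. It also covers the rank-two kernels of [6] built from bounded integrable functions, when there is a bounded positive equilibrium. The rank of $A$ means its rank as an operator on $L^2(\nu)$, and may be infinite.

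The vector field in (18) is analytic, and its flow is complete. To see the latter, put $u=y-y(0)$ and $Y(t)=\int_0^t\!\int\alpha|e^y-1|\,d\nu\,dt'$, so that $|u|\le\alpha Y$ for $t\geq0$. Skew-symmetry gives

$$\int e^{y(0)}(e^u-1-u)\,d\nu=\int(1-e^{y(0)})\,u\,d\nu\le CY.$$

Since $|e^u-1|\le2+2(e^u-1-u)$, it follows that $\dot Y\le C(1+Y)$. Negative times are treated in the same way.

**Theorem 11.** *If $\operatorname{rank}A\le2$, every solution of (18) is stationary or periodic. Otherwise the periodic points form a set of first category in $L^\infty(\nu)$.*

*Proof.* The case $A=0$ is trivial, so let $A\neq0$.

*Step 1: reduction for finite rank.* If the rank is $2n$, an orthonormal basis of the image gives

$$A(s,s')=(p(s),\Omega\,p(s')),$$

where $p:X\to\mathbb R^{2n}$, $\|p\|\le C\alpha$, and $\Omega$ is invertible and skew-symmetric. The solution through $y_0$ is $y_0+(p,\xi(t))$, where $\xi(0)=0$ and $\xi$ follows the flow of

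$$h_{y_0}(\xi)=\int e^{y_0}\big(e^{(p,\xi)}-1\big)\,d\nu-(b,\xi),\qquad b=\int p\,d\nu.$$

The Hessian of $h_{y_0}$ is positive definite. Along a ray $t\xi$, $\xi\neq0$, the function grows exponentially if $(p,\xi)>0$ on a set of positive measure. Otherwise $h_{y_0}(t\xi)/t\to-(b,\xi)>0$. So $h_{y_0}$ is admissible. For $n=1$ this proves the first assertion, by the reduction of [6].

Assume now that the periodic points are not of first category. We show that the rank is two.

*Step 2: a period function.* For some integer $j$, the closed set of points with a period in $[1/j,j]$ has an interior point. We may take it non-stationary, since the stationary points are nowhere dense. It then has finitely many periods in $[1/j,j]$.

Near each of these periods, construct an analytic function $\tau_i$ as in Lemma 6, using a continuous linear functional that does not vanish on the velocity. A small ball about the point is covered by the finitely many closed sets $\{\phi_{\tau_i(y)}(y)=y\}$, so one of them has non-empty interior. We thus have an analytic period function $\tau$ near some non-stationary point $y_0$. Write $\tau_0=\tau(y_0)$.

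*Step 3: the rank is finite.* Let $\eta_0=Av$, with $v\in L^2$ and $d\tau(y_0)\eta_0=0$. The solution $\eta$ of the variational equation along $y(t)=\phi_t(y_0)$, with $\eta(0)=\eta_0$, has period $\tau_0$. Put $f=e^y\eta$. Then

$$\eta(t)=Av+A\int_0^tf\,dt',\qquad A\int_0^{\tau_0}f\,dt'=0.$$

In particular $|f|\le C\alpha$. By skew-symmetry, in the product of $L^2(\nu)$,

$$\int_0^{\tau_0}(f,e^{-y}f)\,dt=\int_0^{\tau_0}\Big(f(t),\,A\int_0^tf\,dt'\Big)dt.$$

On $L^2([0,\tau_0]\times X)$, the left side is a coercive quadratic form. The right side is the quadratic form of a Hilbert-Schmidt operator, so it tends to zero along any orthonormal sequence. Hence the functions $f$ form a finite-dimensional space. The linear map $\eta_0\mapsto f$ is injective, and the $\eta_0$ form a subspace of codimension at most one in the image of $A$. So the rank is a finite number $2n$.

*Step 4: passage to finitely many species.* For any $y_1\in L^\infty$, apply Lemma 4 to the family $h_{y_0+r(y_1-y_0)}$, $r\in\mathbb R$. Every non-critical point of $h_{y_1}$ has the period $\kappa\Theta$, and $\kappa=\tau_0/\Theta(y_0)$ does not depend on $y_1$.

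The vector $b$ is interior to the convex cone generated by the essential range of $p$. Otherwise there would be $\zeta\ne0$ with $(\zeta,p)\ge0$ almost everywhere and $(\zeta,b)\le0$, which forces $(\zeta,p)=0$ almost everywhere. We can therefore write

$$b=\sum_{k=1}^Nz_kp_k,\qquad z_k>0,$$

with non-zero points $p_k$ of the essential range that span $\mathbb R^{2n}$.

For small $\delta$, the sets $X_k=\{\|p-p_k\|<\delta\}$ have finite positive measure. Given $c_k>0$, define $y_\delta\in L^\infty$ by

$$e^{y_\delta}=\delta+\sum_k\frac{c_k}{\nu(X_k)}\,\mathbf 1_{X_k}.$$

As $\delta\to0$, $h_{y_\delta}$ converges, locally uniformly with its derivatives, to the admissible function

$$\sum_k\big(c_k(e^{(p_k,\xi)}-1)-z_k(p_k,\xi)\big).$$

By Lemma 5, all its non-stationary orbits are periodic. The numbers $N_k=c_ke^{(p_k,\xi)}$ solve (1) with the matrix $A_{jk}=(p_j,\Omega p_k)$, of rank $2n$, and with the positive equilibrium $z$. Since $c$ is arbitrary, this finite system is totally periodic. Theorem 1 gives $n=1$. ∎

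## 7. Old and new results compared

Theorem 2 puts the two known sources of maximal superintegrability in their place. The model of [3, 5] has rank two. The system of [11, 12], with $\epsilon=0$ and $A_{jk}=1$ for $j<k$, has arbitrarily large rank but no positive equilibrium. No third mechanism exists. In particular, a member of the Liouville integrable families of [10] with rank at least four is maximally superintegrable exactly when it has no positive equilibrium.

For $\epsilon=0$ and $|\mathbf N|=1$, (1) is the replicator equation of a symmetric zero-sum game. Theorem 1 then says that, when there is a completely mixed equilibrium, all interior orbits are closed if and only if the payoff matrix has rank at most two. This proves the necessity of the kernel condition of [8] for any number of strategies.

The periodic lattice $\dot N_j=N_j(N_{j+1}-N_{j-1})$, $j\in\mathbb Z/N\mathbb Z$, $N\geq3$, shows that linearization alone could not give the result. For $N=6$ the rank is four and the positive equilibria are $(a,b,a,b,a,b)$. At each of them both frequencies equal $\sqrt{3ab}$, so every linearized motion is periodic. Nevertheless, by Theorem 2, the lattice is maximally superintegrable only for $N=3$ and $N=4$.

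In rank four, the bound of $N-2$ independent integrals given by Theorem 2 is attained, for instance by two uncoupled predator-prey pairs.

## 8. Concluding remarks

We have shown that a conservative Volterra community with a positive equilibrium is maximally superintegrable only when it reduces to one degree of freedom. For non-zero growth coefficients, this leaves exactly Volterra's family (4). Without a positive equilibrium the system is always maximally superintegrable. In that case the integrals come from the escape of the orbits, and we do not claim closed formulae for them.

Two questions remain open. The first concerns individual leaves when $A$ is singular. By Theorem 1, on almost every leaf almost no orbit is periodic, but a single exceptional leaf is not excluded. With a continuum of species such leaves do occur. Take for $X$ the unit sphere of $\mathbb R^{2n}$ with its uniform measure, and $A(s,s')=(s,\Omega s')$ with $\Omega$ the standard symplectic matrix. On the leaf through $y=0$ the Hamiltonian depends only on $\|\xi\|$, so all its orbits are closed. We do not know whether this can happen with finitely many species and $n\geq2$.

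The second question is whether a system with a positive equilibrium and rank $2n$ can have more than $N-n$ independent integrals, the number required by Liouville integrability. Theorem 2 gives a negative answer for $n=2$. For $n\ge3$ it gives only the bound $N-2$.
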